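# On estimation of symmetric norms of sparse normal means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta\in\mathbb R^d$ be an $s$-sparse vector observed in Gaussian noise. For every symmetric norm $N$ and all $s\le d$, we characterize the minimax risk of estimating $N(\theta)$ up to absolute constants. It is the squared modulus of continuity of $N$ with respect to a Gaussian-smoothed Wasserstein distance. One estimator of $\theta$, plugged into $N$, attains this risk for all symmetric norms simultaneously. We evaluate the modulus in closed form for every norm when $s\le\sqrt d$, and for the sum of the $k$ largest absolute coordinates for all $k\le s\le d$.

## 1. Introduction

Minimax rates for norms of a Gaussian mean have been obtained by methods tailored to each norm. Cai and Low (2011) treated the $\ell_1$-norm, building on Lepski, Nemirovski and Spokoiny (1999). Collier, Comminges and Tsybakov (2017, 2020) treated the $\ell_\gamma$-norms of sparse vectors. They used thresholding for $s\le\sqrt d$ and, for larger $s$, either unbiased estimation or polynomial approximation, according to whether $\gamma$ is an even integer. These methods rely on $\|\theta\|_\gamma^\gamma$ being a sum over coordinates. Here we solve the problem for all symmetric norms, with no additivity or smoothness assumption.

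The observations are
$$y_i=\theta_i+\varepsilon\xi_i,\qquad i=1,\dots,d,$$
with known $\varepsilon>0$ and independent standard normal $\xi_i$. The vector $\theta$ lies in $B_0(s)=\{\theta\in\mathbb R^d:\|\theta\|_0\le s\}$. A norm is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Examples are the $\ell_\gamma$, Orlicz and Lorentz norms, and the top-$k$ norm $S_k(\theta)=\theta_1^*+\dots+\theta_k^*$, where $\theta_1^*\ge\dots\ge\theta_d^*$ are the ordered values $|\theta_i|$. The minimax risk is
$$\mathcal R_{s,d}(\varepsilon,N)=\inf_{\hat T}\sup_{\theta\in B_0(s)}\mathbf E_\theta\big(\hat T-N(\theta)\big)^2 .$$
We allow randomized estimators, which by Jensen's inequality does not change this quantity.

Let $\varphi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. For finite measures $\nu,\nu'$ on $\mathbb R$ of equal mass, put
$$\mathsf W_\sigma^2(\nu,\nu')=\inf_\pi\int(x-x')^2\,d\pi(x,x'),$$
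where $\pi$ ranges over the measures with marginals $\nu*\varphi_\sigma$ and $\nu'*\varphi_\sigma$. We identify a vector $\theta$ with the unnormalized measure $\mu_\theta=\sum_i\delta_{\theta_i}$ and define
$$\omega_s(N)=\sup\big\{N(\theta)-N(\theta'):\ \theta,\theta'\in B_0(s),\ \mathsf W_1(\theta,\theta')\le1\big\}.$$
Our main result is that, for every symmetric norm and all $1\le s\le d$,
$$\boxed{\ \mathcal R_{s,d}(\varepsilon,N)\asymp\varepsilon^2\,\omega_s(N)^2.\ }\tag{1}$$
Throughout, the constants in $\asymp$, and those denoted by $c,C$, are **absolute**. The upper bound is attained by $N(\tilde\theta)$, where $\tilde\theta$ does not depend on $N$. If a guarantee with probability $0.9$ suffices, then $s$ need not be known either.

The modulus can be computed in important cases. Set $\bar s=\max(s,\sqrt d)$. Define a non-increasing vector $w$ by $w_k=0$ for $k>s$ and, for $k\le s$,
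$$w_k=\begin{cases}\sqrt{\log(e\bar s/k)},&k\le\sqrt d,\\[1mm] \log(es/k)\big/\sqrt{\log(es/\sqrt d)},&k>\sqrt d.\end{cases}$$
We show that $\mathcal R_{s,d}(\varepsilon,N)\le C\varepsilon^2N(w)^2$ always holds, and that
$$\mathcal R_{s,d}(\varepsilon,N)\asymp\varepsilon^2N(w)^2\qquad\text{for every }N\text{, if }s\le\sqrt d,\tag{2}$$
$$\mathcal R_{s,d}(\varepsilon,S_k)\asymp\varepsilon^2k^2w_k^2\qquad\text{for all }1\le k\le s\le d.\tag{3}$$
For $s>\sqrt d$, the modulus can be much smaller than $N(w)$. For instance, the inequality $\mathsf W_1(\theta,\theta')\ge|(\|\theta\|_2^2+d)^{1/2}-(\|\theta'\|_2^2+d)^{1/2}|$ gives $\omega_d(\ell_2)\le Cd^{1/4}$. Thus one plug-in rule attains both the error $\varepsilon d^{1/4}$ for $\ell_2$ and the error $\varepsilon d/\sqrt{\log d}$ for $\ell_1$.

Characterizations by a modulus go back to Donoho and Liu (1991), for linear functionals on convex classes. The result closest to (1) is due to Polyanskiy and Wu (2019). Under convexity and regularity conditions, they show that a $\chi^2$-modulus governs additive functionals $\sum_ih(\theta_i)$. Their duality argument requires the functional to be affine in $\mu_\theta$, and their estimator depends on $h$.

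Our estimator adapts the local moment matching of Han, Jiao and Weissman (2018), which was designed for discrete distributions. In that model, Han (2021) showed that a broad class of plug-in rules cannot be optimal for all Lipschitz additive functionals at high accuracy. For smoothed Wasserstein distances, see Nietert, Goldfeld and Kato (2021).

The proof of (1) rests on two features of symmetric norms. By homogeneity, multiplying the noise level by a constant changes the risk only by a constant factor. By majorization, a perturbation is harmless if its effect on every $S_k$ is dominated by a single vector that cannot be distinguished from zero. We show that harmless perturbations bring the estimate and the truth within bounded $\mathsf W_\sigma$-distance, for a large absolute $\sigma$. The resulting constants are very large, and we make no attempt to optimize them.

Sections 2 and 3 state the upper and lower bounds. The upper bounds are proved in Sections 4 and 5, and the lower bounds in Sections 7–10. Section 6 contains two facts about polynomials.

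## 2. Estimators and upper bounds

If $\nu$ is a compactly supported measure of integer mass with distribution function $G$, let $[\nu]$ be the measure with distribution function $\lfloor G\rfloor$. It is a sum of unit atoms, and $[\nu+j\delta_x]=[\nu]+j\delta_x$ for integers $j\ge0$. If $\nu$ is supported in an interval $I$, then for Lipschitz $g$,
$$\Big|\int g\,d(\nu-[\nu])\Big|\le\int_I|g'|.\tag{4}$$
We write $H_r=(-1)^r\varphi_1^{(r)}/\varphi_1$ for the Hermite polynomials.

### 2.1. Unknown sparsity: a bound in probability

Rescale the data so that $2\varepsilon^2=1$; the estimate is scaled back at the end. Adding and subtracting an independent $\mathcal N(0,\varepsilon^2I_d)$ vector produces independent samples $y_1,y_2\sim\mathcal N(\theta,I_d)$. Let $z_i$ be the integer nearest to $y_{1,i}$. Define the groups $G_z=\{i:z_i=z\}$ and, for nonempty groups, set
$$n_z=|G_z|,\qquad q_z=(d/n_z)^\rho,\qquad \lambda_z=\min(q_z,1+|z|),\qquad V_z(\nu)=\int e^{\rho(t-z)^2/8}\,d\nu(t).$$
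Here and below,
$$\rho=10^{-3},\qquad A=6000,\qquad \ell=\sqrt{8\log(40d)}.$$

We call *heavy* all groups with $n_z\ge d^{0.6}$. Among the groups with $n_z\ge d^{0.45}$, we also call heavy the $\lceil d^{0.4}\rceil$ with the largest $|z|$, or all of them if there are fewer. The other groups are *light*. There are at most $3d^{0.4}$ heavy groups.

On a light group, put $\hat\theta_i=y_{2,i}\mathbf 1_{|z_i|>\ell}$.

On a heavy group, consider the measures $\nu$ of mass $n_z$ on $[z-\ell,z+\ell]\cap(100d)^{-1}\mathbb Z$ that satisfy
$$\int e^{(t-z)^2/8}\,d\nu\le40d,\tag{5}$$
$$\Big|\int(t-z)^r\,d\nu-\sum_{i\in G_z}H_r(y_{2,i}-z)\Big|\le\lambda_zA^r\sqrt{r!\,V_z(\nu)},\qquad1\le r\le\ell^2.\tag{6}$$
Let $\hat\mu_z$ be such a measure with the **largest atom at zero**. This is a convex program of size polynomial in $d$. Let $(\hat\theta_i)_{i\in G_z}$ list the unit atoms of $[\hat\mu_z]$, or be zero if the program is infeasible. All ties are broken by a fixed measurable rule.

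**Theorem 1.** *There is an absolute constant $C_0$ such that, for every $\theta\in\mathbb R^d$, with probability at least $0.9$ we have $\|\hat\theta\|_0\le\|\theta\|_0$ and*
$$|N(\hat\theta)-N(\theta)|\le C_0\,\varepsilon\,\omega_{\|\theta\|_0}(N)\qquad\text{for all symmetric norms }N.$$

### 2.2. Known sparsity: the quadratic risk

For $s\ge1$, define the pseudometric
$$\mathsf d(v,v')=\sup_N\frac{|N(v)-N(v')|}{\omega_s(N)},$$
where the supremum is over all symmetric norms. We combine sample cloning (Nemirovski, 2000) with the usual majority vote and a Lepski-type intersection.

For each $m\ge1$, clone $y$ into $m$ independent samples with noise level $\varepsilon\sqrt m$, and compute $\hat\theta$ from each. Let $\mathcal C_m$ be the set of vectors within $\mathsf d$-distance $2C_0\varepsilon\sqrt m$ of more than half of these $m$ estimates. Take the least $m'$ for which $\bigcap_{m\ge m'}\mathcal C_m$ contains a rational vector. Let $\tilde\theta$ be the first such vector in a fixed enumeration, or zero if there is no such $m'$.

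**Theorem 2.** *For all $1\le s\le d$ and $\theta\in B_0(s)$,*
$$\mathbf E_\theta\sup_N\frac{(N(\tilde\theta)-N(\theta))^2}{\omega_s(N)^2}\le C\varepsilon^2 .$$

The next theorem bounds the modulus explicitly.

**Theorem 3.** *For $1\le k\le s\le d$, we have $\omega_s(S_k)\le Ckw_k$. Consequently, $\omega_s(N)\le CN(w)$ for every symmetric norm $N$.*

## 3. Lower bounds

**Theorem 4.** *There is an absolute constant $c>0$ such that, for every symmetric norm $N$ and all $1\le s\le d$,*
$$\inf_{\hat T}\sup_{\theta\in B_0(s)}\mathbf P_\theta\big(|\hat T-N(\theta)|\ge c\,\varepsilon\,\omega_s(N)\big)\ge c.$$

**Theorem 5.** *If $s\le\sqrt d$, then $\omega_s(N)\ge cN(w)$ for every symmetric norm $N$. For all $1\le k\le s\le d$, we have $\omega_s(S_k)\ge ckw_k$.*

Theorems 2–5 together give the announced rates.

**Corollary 1.** *Relations (1), (2) and (3) hold.*

## 4. Proofs of the upper bounds

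We first record some standard facts. The distance $\mathsf W_\sigma$ is non-increasing in $\sigma$, its square is subadditive under sums of pairs of measures, and $\mathsf W_\sigma(v,v')\le\|v-v'\|_2$. In particular, $N(e_1)\le\omega_s(N)$ for $s\ge1$, where $e_1$ is the first basis vector. By scaling,
$$|N(v)-N(v')|\le\max\{\sigma,\mathsf W_\sigma(v,v')\}\,\omega_s(N),\qquad v,v'\in B_0(s).\tag{7}$$

For $x\ge0$, let $f_x(t)=(|t|-x)_+$ and $F_x(v)=\sum_if_x(v_i)$. Then $S_k(v)=\min_{x\ge0}\{kx+F_x(v)\}$, with the minimum attained at $v_k^*$. Hence
$$S_k(v)-S_k(v')\le ku+F_{x+u}(v)-F_{x+u}(v'),\qquad x=(v')_k^*,\quad u\ge0.\tag{8}$$
Ky Fan's dominance theorem states that if $S_k(v)\le S_k(v')$ for all $k$, then $N(v)\le N(v')$ for every symmetric norm.

We call $v,v'$ *close* if, with an absolute constant $C$, we have $\|v-v'\|_\infty\le C\sqrt{\log d}$ and
$$|S_k(v)-S_k(v')|\le C\big(d^{0.46}+d^{0.23}\sqrt k+ku+\sqrt d\,e^{-u^2}\big)\quad\text{for all }k\le d,\ u\ge0.\tag{9}$$
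By Lemma 2 below, close vectors in $B_0(s)$ satisfy $|N(v)-N(v')|\le C\omega_s(N)$.

Finally, we use Gaussian hypercontractivity: $\|P\|_p\le(p-1)^{r/2}\|P\|_2$ for $p\ge2$ and any polynomial $P$ of degree $r$ in independent Gaussian variables. We also use the elementary bounds
$$r^{r/2}\le e^{r/2}\sqrt{r!},\qquad\sum_{r\ge0}x^r/\sqrt{r!}\le2e^{x^2}\quad(x\ge0).\tag{10}$$

### 4.1. Proof of Theorem 1

Assume $2\varepsilon^2=1$. Rounding $\theta$ towards zero to the grid $(100d)^{-1}\mathbb Z$ does not increase $\|\theta\|_0$. It changes the law of the data by at most $0.01$ in total variation, and it changes $N(\theta)$ by at most $\omega_{\|\theta\|_0}(N)$. It therefore suffices to treat $\theta$ on the grid, with failure probability at most $0.09$.

Put $s=\|\theta\|_0$, $n^\circ=d-s$ and $\mu_z=\sum_{i\in G_z}\delta_{\theta_i}$.

$1^\circ$. *The good event.* We have $\mathbf Ee^{(\theta_i-z_i)^2/8}\le\sqrt2e^{1/16}<1.51$. By Markov's inequality, except with probability $0.076$,
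$$\sum_ie^{(\theta_i-z_i)^2/8}\le40d,\qquad\sum_{i:\theta_i=0}e^{z_i^2/8}\le40n^\circ.\tag{11}$$
In particular, $|\theta_i-z_i|\le\ell$ for all $i$, and every $\mu_z$ satisfies (5).

Now condition on $y_1$. For standard normal $\xi$, we have $\mathbf EH_r(t+\xi)=t^r$ and
$$\mathbf EH_r^2(t+\xi)=r!\sum_{j=0}^r\binom rj\frac{t^{2j}}{j!}\le r!\,(1+8/\rho)^re^{\rho t^2/8}.$$
Apply hypercontractivity with $p=1000$, noting that $A\ge2\sqrt{1000\cdot8001}$. The probability that $\mu_z$ violates the $r$th constraint in (6) is then at most
$$(2^r\lambda_z)^{-1000}\le2^{-1000r}\big(n_z/d+(1+|z|)^{-1000}\big).$$
The sum of these bounds over $r$ and $z$ is less than $0.001$.

Let $I_x$ be the set of indices $i$ in light groups with $|z_i|>x$. There are at most $d$ distinct nonempty sets $I_x$. So, except with probability $4de^{-\ell^2/2}<0.001$,
$$\|y_2-\theta\|_\infty\le\ell,\qquad\Big|\sum_{i\in I_x}\operatorname{sign}(z_i)(y_{2,i}-\theta_i)\Big|\le\ell\sqrt{|I_x|}\quad\text{for all }x\ge0.\tag{12}$$

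We work on the intersection of these events, and the rest of the proof is deterministic.

On a heavy group, $\mu_z$ is feasible, so $\hat\theta$ has at least as many zeros there as $\theta$. On a light group, $\theta_i=0$ implies $\hat\theta_i=0$. Thus $\hat\theta\in B_0(s)$. Also, $\|\hat\theta-\theta\|_\infty\le2\ell$. This proves the theorem when $s=0$ or $d$ is bounded, so we assume that $s\ge1$ and that $d$ is large.

Let $\bar\theta\in B_0(s)$ agree with $\hat\theta$ on heavy groups and with $\theta$ on light groups. We will construct $v,v'\in B_0(s)$ such that $\mathsf W_\sigma(v,v')\le C$ for an absolute $\sigma$, and such that each of the pairs $(\hat\theta,\bar\theta)$, $(\bar\theta,v')$, $(v,\theta)$ is close. The theorem then follows from (7) and Lemma 2.

$2^\circ$. *The vectors $\hat\theta$ and $\bar\theta$ are close.* Apply (8) with $u=0$ to these vectors, in either order. Both are within $2\ell$ of $(z_i)$ in the sup-norm.

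Indices with $|z_i|<x-2\ell$ contribute nothing. At most $k$ indices have $|z_i|>x+2\ell$, and by (12) they contribute at most $\ell\sqrt k$. The remaining indices lie in at most $10\ell$ groups. Each light one contributes at most $2\ell n_z$, and the heavy ones contribute zero.

Suppose that one of these light groups has $n_z\ge d^{0.45}$. Then at least $d^{0.4}$ groups $G_{z'}$ of size at least $d^{0.45}$ have $|z'|\ge|z|$. All but $10\ell$ of them have $|z'|>x+2\ell$. Hence $k\ge d^{0.8}$, and $n_z\le d^{0.6}\le d^{0.2}\sqrt k$. In all cases,
$$|S_k(\hat\theta)-S_k(\bar\theta)|\le\ell\sqrt k+20\ell^2\big(d^{0.45}+d^{0.2}\sqrt k\big),$$
which implies (9).

$3^\circ$. *Construction of $v$ and $v'$.* Consider a heavy group, and let $s_z$ be the number of nonzero $\theta_i$ in it. By the choice of $\hat\mu_z$,
$$\mu_z=(n_z-s_z)\delta_0+\alpha_z,\qquad\hat\mu_z=(n_z-s_z)\delta_0+\alpha_z',$$
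where $\alpha_z,\alpha_z'$ are nonnegative measures of mass $s_z$. The moments $m_{z,r}=\int(t-z)^rd(\alpha_z-\alpha_z')$ satisfy $m_{z,0}=0$ and, for all $r\ge1$,
$$|m_{z,r}|\le\lambda_zA^r\sqrt{r!}\,\Big(\sqrt{V_z(\mu_z)}+\sqrt{V_z(\hat\mu_z)}\Big)\le3q_z^2\sqrt{n_z}\,A^r\sqrt{r!}.\tag{13}$$
For $r\le\ell^2$, the first inequality follows from (6). For $r>\ell^2$, it follows from $|m_{z,r}|\le2d\ell^r\le A^r\sqrt{r!}$. The second inequality follows from Jensen's inequality, in the form
$$V_z(\nu)\le n(40d/n)^\rho\quad\text{whenever }\nu\text{ has mass }n\text{ and satisfies (5)}.\tag{14}$$

Call the group *thin* if $s_z\le n_z^2/(2d)$, and *thick* otherwise.

For a thick group, let $K_z=\lfloor\log q_z/\log(4eA)\rfloor$. By (13) and Lemma 3, there is a signed measure $\kappa_z$ on $[z,z+\sqrt{K_z}]$ with the same moments as $\alpha_z-\alpha_z'$ up to order $K_z$, and with total variation
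$$\|\kappa_z\|\le3q_z^2\sqrt{n_z}\,(4eA)^{K_z}\le3q_z^3\sqrt{n_z}.$$
When $K_z=0$, we take $\kappa_z=0$. The positive and negative parts $\kappa_z^\pm$ have the same mass $h_z$. Define two measures of mass $s_z$ by
$$\beta_z=\frac{s_z}{s_z+h_z}(\alpha_z+\kappa_z^-),\qquad\beta_z'=\frac{s_z}{s_z+h_z}(\alpha_z'+\kappa_z^+).$$
Their difference is a multiple of $\alpha_z-\alpha_z'-\kappa_z$. By (10) and (13),
$$\Big|\int(t-z)^r\,d(\beta_z-\beta_z')\Big|\le6q_z^3\sqrt{n_z}\,A^r\sqrt{r!}\;\mathbf 1_{r>K_z}.\tag{15}$$

On a thick group, let $v$ consist of $n_z-s_z$ zeros and the atoms of $[\beta_z]$. Define $v'$ in the same way from $[\beta_z']$. On all other groups, let $v=\theta$ and $v'=\bar\theta$. Then $v,v'\in B_0(s)$.

On a heavy group, each $a\in\{\theta,\bar\theta,v,v'\}$ has its coordinates in $[z-\ell,z+\ell]$. By (4), (5) and $e^{K_z}\le q_z$, it also satisfies
$$\sum_{i\in G_z}e^{(a_i-z)^2/8}\le Cd.\tag{16}$$

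$4^\circ$. *The distance between $v$ and $v'$.* Set $\sigma=2A(4eA)^{1/\rho}$. Up to a common nonnegative measure, $(\mu_v,\mu_{v'})$ is the sum of the pairs
$$\Big(\tfrac{n_z-s_z}2\delta_0+[\beta_z],\ \ \tfrac{n_z-s_z}2\delta_0+[\beta_z']\Big),\qquad z\text{ thick},\tag{17}$$
and the single pair
$$\Big(\tfrac{n^\circ}2\delta_0+\sum_{z\text{ thin}}\alpha_z,\ \ \tfrac{n^\circ}2\delta_0+\sum_{z\text{ thin}}[\alpha_z']\Big).\tag{18}$$

Apply Lemma 1 to (17), with center $z$ and with $\nu_0$ equal to the first measure. Its mass is at least $n_z/2$. By (16) and Jensen's inequality, the factor $e^{b^2/\sigma^2}$ in the lemma is at most $Cq_z$. By (4), the two roundings change the $r$th moment difference by at most $4\ell^r$. Moreover,
$$\sum_{r>K_z}(2A/\sigma)^r\le2q_z^{-1/\rho}=2n_z/d.$$
Using (10) and (15), we find that the $\mathsf W_\sigma$-distance of the pair (17) is at most
$$Cq_z^4\,n_z/d+Cd^{2\rho}n_z^{-1/2}.$$
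The squares of these bounds sum to at most $C\sum_zn_z/d+Cd^{0.4+4\rho-0.45}\le C$.

Now consider (18), assuming that a thin group exists. At least half of the coordinates of $\theta$ in a thin group vanish. Hence $n^\circ\ge d^{0.45}/2$, and (11) gives $|z|\le\ell$ and $n_z\le80n^\circ e^{-z^2/8}$. By (14), both $V_z(\alpha_z)$ and $V_z(\alpha_z')$ are at most $2n_z$. So $V_z(\mu_z)$ and $V_z(\hat\mu_z)$ are at most $3n_ze^{\rho z^2/8}$. The first inequality in (13), with $\lambda_z\le1+|z|$, yields
$$|m_{z,r}|\le C\sqrt{n^\circ}\,e^{-z^2/20}A^r\sqrt{r!}.$$
Since $|z|^j\le5^j\sqrt{j!}\,e^{z^2/50}$, the binomial formula gives
$$\sum_{z\text{ thin}}\Big|\int t^r\,d(\alpha_z-\alpha_z')\Big|\le C\sqrt{n^\circ}\,(A+5)^r\sqrt{r!}.$$
Rounding adds at most $C\ell(2\ell)^r$. Lemma 1, with center $0$ and $\nu_0=(n^\circ/2)\delta_0$, bounds the distance of the pair (18) by $C+C\ell d^\rho/\sqrt{n^\circ}\le C$.

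By subadditivity, $\mathsf W_\sigma(v,v')\le C$.

$5^\circ$. *The pairs $(\theta,v)$ and $(\bar\theta,v')$ are close.* Let $(a,a')$ be either pair, in either order. The two vectors differ only on thick groups, and $\|a-a'\|_\infty\le2\ell$.

On a thick group, let $\chi$ be $\beta_z-\alpha_z$ or $\beta_z'-\alpha_z'$. It has total mass zero. By (14) and $d/s_z\le2(d/n_z)^2$,
$$V_z(|\chi|)\le h_zq_z+h_z(40d/s_z)^\rho\le Cq_z^5\sqrt{n_z}=Cd^{0.005}n_z^{0.495}.$$
For $y\ge0$, we have $|f_y(t)-f_y(z)|\le|t-z|\mathbf 1_{|t-z|\ge y-|z|}$. Integrating this against $|\chi|$, and using (4) for the roundings, we obtain
$$|F_y(a)-F_y(a')|\le Cd^{0.005}\sum_{z\text{ thick}}n_z^{0.495}e^{-c(y-|z|)_+^2}+C\ell d^{0.4}.\tag{19}$$

Let $x=(a')_k^*$ and $k_z=|\{i\in G_z:|a_i'|>x\}|$, so that $\sum_zk_z\le k$. By (16),
$$n_z\le k_z+Cd\,e^{-(|z|-x)_+^2/8}.$$
Insert this in (19) with $y=x+u$. By the Cauchy–Schwarz inequality, $\sum_{z\text{ thick}}k_z^{0.495}\le\sqrt{3d^{0.4}k}$. Also, with $j=|z|-x$,
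$$j_+^2+(u-j)_+^2\ge u^2/4+(j-u/2)^2.$$
Thus (8) gives
$$S_k(a)-S_k(a')\le ku+C\big(d^{0.205}\sqrt k+\sqrt d\,e^{-cu^2}+\ell d^{0.4}\big).$$
After rescaling $u$, this implies (9). ∎

### 4.2. Proof of Theorem 2

Put $r_m=C_0\varepsilon\sqrt m$. Let $M$ be the least positive integer such that, for every $m\ge M$, more than half of the $m$ estimates are within $\mathsf d$-distance $r_m$ of $\theta$. By Theorem 1 and Hoeffding's inequality, $\mathbf P(M>j)\le\sum_{m\ge j}e^{-0.32m}$. Hence $\mathbf EM\le C$.

Since $\mathsf d(v,v')\le\|v-v'\|_1$, some rational vector is within $r_1$ of $\theta$. This vector belongs to $\mathcal C_m$ for all $m\ge M$. It follows that $m'\le M$ and $\tilde\theta\in\mathcal C_M$. Any two majorities intersect, so $\mathsf d(\tilde\theta,\theta)\le3r_M$. Therefore $\mathbf E\,\mathsf d^2(\tilde\theta,\theta)\le C\varepsilon^2$. ∎

### 4.3. Proof of Theorem 3

Let $\theta,\theta'\in B_0(s)$ satisfy $\mathsf W_1(\theta,\theta')\le1$. For $h\in(0,1]$, put
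$$\Delta=\mu_\theta-\mu_{\theta'},\quad a=\log(e\bar s/k),\quad x=(\theta')_k^*,\quad u=4h\sqrt a,\quad g=f_{x+u}.$$
We have $g\le g*\varphi_h\le f_x+he^{-8a}$. The first inequality is by convexity, and the second follows from $g(t+h\xi)\le f_x(t)+(h|\xi|-u)_+$. Discard $d-s$ zeros from each vector, which leaves $\Delta$ unchanged. Then
$$S_k(\theta)-S_k(\theta')\le ku+she^{-8a}+\int g*\varphi_h\,d\Delta\le5kh\sqrt a+\int g*\varphi_h\,d\Delta.\tag{20}$$

$1^\circ$. *Case $\log(ek/\sqrt d)<2a$.* Here $w_k\ge\sqrt{a/3}$. Take $h=1$, and let $(X,X')$ be an optimal coupling for $\mathsf W_1(\theta,\theta')$. The set $\{|X'|>x+u/2\}$ has mass at most $k+de^{-2a}\le k+k^2$. On this set, use $g(X)-g(X')\le|X-X'|$ and the Cauchy–Schwarz inequality. On its complement,
$$g(X)-g(X')\le(|X-X'|-2)_+\le|X-X'|^2.$$
So the integral in (20) is at most $\sqrt{k+k^2}+1$, and (20) is at most $Ckw_k$.

$2^\circ$. *Case $\Omega^2:=\log(ek/\sqrt d)\ge2a$.* Here $w_k\ge ca/\Omega$. Take $h=\sqrt{2a}/\Omega$. The identity $|t|=\frac2\pi\int_0^\infty(1-\cos\zeta t)\zeta^{-2}d\zeta$ gives
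$$(g*\varphi_h-g*\varphi_1)(t)=\frac2\pi\int_0^\infty\frac{e^{-\zeta^2/2}-e^{-h^2\zeta^2/2}}{\zeta^2}\cos(\zeta(x+u))\cos(\zeta t)\,d\zeta.$$
Every 1-Lipschitz function $f$ satisfies $|\int f*\varphi_1\,d\Delta|\le\sqrt d$. Hence $|\int\cos(\zeta t)\,d\Delta|\le\min(2s,\ \zeta e^{\zeta^2/2}\sqrt d)$. Splitting the integral at $\Omega$, we get
$$\int g*\varphi_h\,d\Delta\le\sqrt d+\sqrt d\,e^{\Omega^2/2}+2se^{-a}/\Omega\le Ck/\Omega.$$
Again (20) is at most $Ckw_k$.

Finally, $kw_k\le S_k(w)$, and $S_k(\theta)=S_s(\theta)$ for $k>s$. Thus $S_k(\theta)\le S_k((\theta')^*+Cw)$ for all $k$. Ky Fan's theorem gives $N(\theta)\le N(\theta')+CN(w)$. ∎

## 5. Lemmas for the proof of Theorem 1

**Lemma 1.** *Let $\nu,\nu'$ be compactly supported measures of equal mass, and let $m_r=\int(t-z)^rd(\nu-\nu')$. Suppose that $\nu\ge\nu_0$, where $\nu_0$ is a nonnegative measure of mass $n>0$ with $\int(t-z)^2d\nu_0\le nb^2$. Then*
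$$\mathsf W_\sigma(\nu,\nu')\le\frac{2\sigma e^{b^2/\sigma^2}}{\sqrt n}\sum_{r\ge1}\frac{|m_r|}{\sqrt{r!}}\Big(\frac2\sigma\Big)^r.$$

*Proof.* We may assume that $z=0$ and $\sigma=1$. Let $G_1,G_2$ be the distribution functions of $p=\nu*\varphi_1$ and $\nu'*\varphi_1$. On the line, Theorem 1 of Peyre (2018) states that
$$\mathsf W_1^2(\nu,\nu')\le4\int(G_1-G_2)^2/p.$$
The Hermite expansion of $\varphi_1(x-t)$ gives $G_1-G_2=-\varphi_1\sum_{r\ge1}m_rH_{r-1}/r!$. By Jensen's inequality, $p(x)\ge n\varphi_1(x)e^{\bar tx-b^2/2}$, where $\bar t$ is the mean of $\nu_0/n$ and $|\bar t|\le b$. By the Cauchy–Schwarz inequality and hypercontractivity,
$$\mathbf E\big[H_{r-1}^2(\xi)e^{-\bar t\xi}\big]\le3^{r-1}(r-1)!\,e^{b^2}.$$
The triangle inequality in $L_2$ completes the proof. ∎

Define
$$U=\Big\{u\in\mathbb R^d:\sum_i(e^{u_i^2}-1)\le\sqrt d\Big\},\qquad D_s(N)=\max_{u\in U\cap B_0(s)}N(u).$$

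**Lemma 2.** *Let $N$ be a symmetric norm and $s\ge1$.*

(i) *$D_s(N)\le8\omega_s(N)$.*

(ii) *Let $b_k=\sqrt{\log(e\sqrt d/k)}$ for $k\le\sqrt d$, and $b_k=0$ otherwise. Then $b/3\in U$.*

(iii) *If $d\ge3$ and $v,v'\in B_0(s)$ are close, then $|N(v)-N(v')|\le CD_s(N)$.*

*Proof.* (i) Let $u\in U\cap B_0(s)$. Order its coordinates by absolute value and give them alternating signs, so that $|\sum u_i|\le\|u\|_\infty\le\sqrt d$. We have $\sum u_i^{2j}\le j!\sqrt d$ for $j\ge1$. By the Cauchy–Schwarz inequality, $\sum|u_i|^r\le\sqrt{r!\,d}$ for all $r\ge2$. Lemma 1 with $\nu=\nu_0=d\delta_0$ gives $\mathsf W_4(0,u)\le8$. Now apply (7).

(ii) By convexity,
$$\sum_k(e^{b_k^2/9}-1)\le\frac29\sum_{k\le\sqrt d}(e\sqrt d/k)^{1/2}\le\sqrt d.$$

(iii) Let $a_k=\sqrt{\log d}\,\min(1,d^{0.23}/\sqrt k)$. For a large absolute $C$, we have $a/C\in U$, because
$$\sum_k(e^{a_k^2/C^2}-1)\le C^{-2}d^{0.46+1/C^2}(1+\log d)^2\le\sqrt d.$$
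We claim that $S_k(v)\le S_k(v')+CS_k(a+b)$ for all $k$. For $k\le d^{0.46}$, this follows from the sup-norm bound. For larger $k$, use (9) with $u=b_k$, together with
$$d^{0.46}+d^{0.23}\sqrt k\le2S_k(a),\qquad kb_k+\sqrt d\,e^{-b_k^2}\le2S_k(b).$$
Since $v\in B_0(s)$, the claim remains true when $a$ and $b$ are truncated to their first $s$ coordinates. Ky Fan's theorem then gives $N(v)\le N(v')+CD_s(N)$. Exchanging $v$ and $v'$ finishes the proof. ∎

## 6. Two facts from approximation theory

**Lemma 3.** *Let $K\ge1$, and let $\Delta$ be a signed measure with $|\int t^rd\Delta|\le EK^{r/2}$ for $0\le r\le K$. Then some signed measure $\kappa$ on $[0,\sqrt K]$ has the same moments up to order $K$ and satisfies $\|\kappa\|\le(4e)^KE$.*

*Proof.* For $0\le j\le K$, let $L_j(x)=\prod_{0\le i\le K,\,i\ne j}(Kx-i)/(j-i)$. Give the point $j/\sqrt K$ the mass $\int L_j(t/\sqrt K)\,d\Delta$. The moments agree by Lagrange interpolation. The absolute values of the coefficients of $L_j$ sum to at most $(2K)^K/(j!(K-j)!)$. The sum of these bounds over $j$ is $(4K)^K/K!\le(4e)^K$. ∎

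The next lemma is used for Theorem 5. It rests on the duality between polynomial inequalities and moment matching, as in Lepski, Nemirovski and Spokoiny (1999).

**Lemma 4.** *Let $2\le m\le K$ be integers, $c_0=10^{-5}$ and $u=c_0m/K$. There is a signed measure $\beta$ on $[-1,1]$ such that $\int p\,d\beta=p(u)$ for all polynomials $p$ of degree at most $K$, and*
$$\|\beta\|\le7^m,\qquad\int t_+\,d|\beta|\le u/8.$$

*Proof.* Let $p$ be a real polynomial of degree at most $K$ with $|p(t)|\le1+|t|/u$ on $[-1,1]$. Let $\Phi(\zeta)=\zeta+\sqrt{\zeta^2-1}$, with the branch for which $1\le|\Phi(\zeta)|\le e^{|\zeta|}$.

Bernstein's inequality states that $|p(\zeta)|\le|\Phi(\zeta)|^K\max_{[-1,1]}|p|$. It implies $|p(t)|\le(1+|t|/u)|\Phi(t)|^K$ on the whole real line. The function $p(\zeta)/((1-i\zeta/u)\Phi(\zeta)^K)$ is bounded and analytic in the upper half-plane. The maximum principle and symmetry therefore give
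$$|p(\zeta)|\le\sqrt2\,(1+|\zeta|/u)\,e^{K|\zeta|},\qquad\zeta\in\mathbb C.$$

Let $Q$ be the Taylor polynomial of $p$ at zero of degree $m-1$. Cauchy's estimates on the circle $|\zeta|=m/K$ give $|p-Q|\le6c_0^{m-1}e^m$ on $[-u,u]$. Bernstein's inequality on $[-u,0]$ gives $|Q(u)|\le6^m\max_{[-u,0]}|Q|$. Also, $6(6^m+1)c_0^{m-1}e^m\le1/8$. By homogeneity, every real polynomial of degree at most $K$ satisfies
$$|p(u)|\le6^m\max_{[-1,0]}|p|+\frac18\max_{t\in[-1,1]}\frac{|p(t)|}{1+|t|/u}.$$

By the Hahn–Banach and Riesz theorems, the functional $p\mapsto p(u)$ is represented by a measure $\beta=\beta_1+\beta_2$, where $\beta_1$ is supported in $[-1,0]$, $\|\beta_1\|\le6^m$, and $\int(1+|t|/u)\,d|\beta_2|\le1/8$. ∎

## 7. Construction of the priors for the proof of Theorem 4

Sampling i.i.d. coordinates from $\mu_\theta/d$ does not work here. Since $\theta$ is unbounded, the norm of such a sample may fluctuate by much more than $\omega_s(N)$. We therefore resample each coordinate locally.

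Let $d$ be large, and put $\tau=100$ and $L=6\tau\ell$. Take $\theta,\theta'\in B_0(s)$ with $\mathsf W_1(\theta,\theta')\le1$, both sorted in increasing order. Lemma 6 below gives $\|\theta-\theta'\|_\infty\le2\ell$.

Let $T$ be the increasing map that transports $p=\mu_\theta*\varphi_\tau$ to $p'=\mu_{\theta'}*\varphi_\tau$. On the line, this map is optimal for both the quadratic cost and the maximal displacement. Hence
$$|T(x)-x|\le2\ell,\qquad\int(T(x)-x)^2p(x)\,dx\le1.\tag{21}$$
Define probability distributions on $\{1,\dots,d\}$ by
$$\pi_x(j)=\varphi_\tau(x-\theta_j)/p(x),\qquad\pi_x'(j)=\varphi_\tau(x-\theta_j')/p'(x).$$
Draw independent $X_i\sim\mathcal N(\theta_i,\tau^2)$. Given $X$, draw independently
$$J_i\sim\pi_{X_i},\qquad J_i'\sim\pi'_{T(X_i)},\qquad J_i''\sim\pi'_{X_i}.$$

To preserve sparsity, we erase some coordinates. Put
$$Z=\{i:|\theta_i|\le2L\},\qquad s_0=s-|Z^c|,\qquad\eta=\min(1,\log d/\sqrt{s_0}),$$
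with $\eta=1$ if $s_0=0$. In each of the vectors $(\theta_{J_i})$, $(\theta'_{J_i'})$ and $(\theta'_{J_i''})$, replace every coordinate indexed by $Z$ with zero, independently with probability $\eta$. Denote the laws of the three resulting vectors, given $X=x$, by $\Pi_x$, $\Pi_x'$ and $\Pi_x''$.

Our priors are $\Pi_x$ and $\Pi_x''$, for a suitable fixed $x$. The law $\Pi_x'$ serves only to locate $N$ under $\Pi_x''$.

## 8. Proof of Theorem 4

By scaling, we may choose the noise level freely. Write $\omega=\omega_s(N)$ and $D=D_s(N)$, and let $C_1$ be a large absolute constant.

If $\omega\le C_1D$, the theorem follows from Lemma 5. This covers all bounded $d$, because $\omega\le2\ell dN(e_1)$ by Lemma 6, while $D\ge N(e_1)/2$.

Assume from now on that $d$ is large, $\omega>C_1D$ and $\varepsilon=\tau$. Choose $\theta,\theta'$ as in Section 7 with $N(\theta)-N(\theta')\ge\omega/2$.

$1^\circ$. *The values of $N$.* By construction,
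$$\sum_i\mathbf P(J_i=j,\,X_i\in dx)=\varphi_\tau(x-\theta_j)\,dx,\qquad\sum_i\mathbf P(J_i'=j,\,T(X_i)\in dx)=\varphi_\tau(x-\theta_j')\,dx.$$
Thus $\sum_i\mathbf P(J_i=j)=\sum_i\mathbf P(J_i'=j)=1$. Moreover, for a uniformly random $i$, each of $X_i-\theta_i$, $X_i-\theta_{J_i}$ and $T(X_i)-\theta'_{J_i'}$ has law $\mathcal N(0,\tau^2)$. We have
$$|\theta'_{J_i'}-\theta_i'|\le|\theta'_{J_i'}-T(X_i)|+|X_i-\theta_i|+4\ell,$$
and a similar bound holds for $|\theta_{J_i}-\theta_i|$. In both cases, the sum in condition (24) of Lemma 7 is at most $6\tau d\,\mathbf E|\xi|\mathbf 1_{|\xi|>\ell}\le d^{-3}$.

So Lemma 7 applies to $\theta$ and to $\theta'$, with the same set $Z$. Let
$$\mathcal A=\{v\in B_0(s):|N(v)-N(\theta)|\le CD\},$$
and define $\mathcal A'$ in the same way from $\theta'$. Then
$$\mathbf E\,\Pi_X(\mathcal A^c)\le d^{-2},\qquad\mathbf E\,\Pi_X'(\mathcal A'^c)\le d^{-2}.\tag{22}$$

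$2^\circ$. *The divergence.* Let $g_x=\sum_j\pi_x(j)\varphi_\tau(\cdot-\theta_j)$, and define $g_x'$ in the same way from $\pi_x'$ and $\theta'$. Then
$$p(x)g_x(y)=\sum_j\varphi_\tau(x-\theta_j)\varphi_\tau(y-\theta_j).$$
This is the image of $\mu_\theta*\varphi_1$ under the kernel $t\mapsto\mathcal N\big((t,t),\tau^2I_2-\mathbf 1\mathbf 1^\top\big)$. The same holds for $\theta'$.

The Kullback–Leibler divergence between the kernels at $t$ and $t'$ is $(t-t')^2/(\tau^2-2)$. Use convexity of the divergence along an optimal coupling for $\mathsf W_1(\theta,\theta')$, and then the chain rule. This gives
$$\mathbf E\sum_i\mathrm{KL}(g_{X_i},g'_{X_i})=\int\mathrm{KL}(g_x,g_x')\,p(x)\,dx\le\frac1{\tau^2-2}.\tag{23}$$

$3^\circ$. *Choice of $x$.* By (21)–(23) and Markov's inequality, there is $x\in\mathbb R^d$ with $\|x-\theta\|_\infty\le\tau\ell$ such that
$$\sum_i(T(x_i)-x_i)^2\le10,\qquad\sum_i\mathrm{KL}(g_{x_i},g'_{x_i})\le\frac{10}{\tau^2-2},\qquad\max\{\Pi_x(\mathcal A^c),\Pi_x'(\mathcal A'^c)\}\le\frac1d.$$

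The distributions $\pi_y'$ form an exponential family with natural parameter $y/\tau^2$. For $y$ between $x_i$ and $T(x_i)$, Jensen's inequality gives
$$\sum_j\pi_y'(j)(\theta_j'-y)^2\le2\tau^2\log\frac d{\sum_je^{-(\theta_j'-y)^2/(2\tau^2)}}\le2\tau^2\log d+(\theta_i'-y)^2\le2\tau^2\ell^2.$$
Hence $\mathrm{KL}(\pi'_{x_i},\pi'_{T(x_i)})\le(T(x_i)-x_i)^2\ell^2/\tau^2$. Summing over $i$, we obtain
$$\mathrm{KL}(\Pi_x'',\Pi_x')\le10\ell^2/\tau^2\le0.01\log d.$$
The inequality $P(E)\log(1/Q(E))\le\mathrm{KL}(P,Q)+\log2$ now yields $\Pi_x''(\mathcal A'^c)\le0.02$.

$4^\circ$. *Conclusion.* Under the priors $\Pi_x$ and $\Pi_x''$, the observations have independent coordinates. Their densities are $g_{x_i}$ and $g'_{x_i}$, respectively, each mixed with $\varphi_\tau$ with weight $\eta$ when $i\in Z$. By convexity and Pinsker's inequality, the two laws are within $0.03$ in total variation.

If $C_1$ is large enough, the values of $N$ on $\mathcal A$ exceed those on $\mathcal A'$ by at least $\omega/4$. Thresholding $\hat T$ in the middle of this gap gives a test whose two error probabilities sum to at most
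$$2\sup_{v\in B_0(s)}\mathbf P_v\big(|\hat T-N(v)|\ge\omega/8\big)+0.04.$$
For any test, this sum is at least $0.97$. The theorem follows. ∎

## 9. Lemmas for the proof of Theorem 4

The first lemma is the usual second moment argument from signal detection.

**Lemma 5.** *For $\varepsilon=1$, every estimator satisfies $\sup_{\theta\in B_0(s)}\mathbf P_\theta(|\hat T-N(\theta)|\ge D_s(N)/2)\ge c$.*

*Proof.* Let $u$ attain $D_s(N)$. Test $\theta=0$ against a uniformly random signed permutation of $u$. The coordinates of a randomly permuted vector are negatively associated (Joag-Dev and Proschan, 1983). So, for a uniform permutation $\pi$,
$$1+\chi^2=\mathbf E\prod_i\cosh(|u_i||u_{\pi(i)}|)\le\prod_i\mathbf E\cosh(|u_i||u_{\pi(i)}|)\le\exp\Big(\frac1d\sum_{i,j}(\cosh(u_iu_j)-1)\Big).$$
The last expression is at most $e$, because $\cosh(ab)-1\le(e^{a^2}-1)(e^{b^2}-1)$. A bounded $\chi^2$-divergence keeps the testing error bounded away from zero (Tsybakov, 2009, Theorem 2.2). ∎

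**Lemma 6.** *If $\theta,\theta'$ are sorted in increasing order and $\mathsf W_1(\theta,\theta')\le1$, then $\|\theta-\theta'\|_\infty\le2\ell$.*

*Proof.* Suppose that $\theta_i'>\theta_i+2\ell$. We have $d\,\mathbf P(\xi>\ell/2)\le1/40$. So $\mu_\theta*\varphi_1$ has mass at least $i-1/40$ below $\theta_i+\ell/2$, while $\mu_{\theta'}*\varphi_1$ has mass at most $i-1+1/40$ below $\theta_i'-\ell/2$. Every coupling then moves mass at least $0.9$ by at least $\ell>2$, a contradiction. The other direction is symmetric. ∎

**Lemma 7.** *Let $v\in B_0(s)$ and $L=600\ell$. Let $J_1,\dots,J_d$ be independent random indices with $\sum_i\mathbf P(J_i=j)=1$ for all $j$. Suppose that $Y_i=v_{J_i}$ satisfy*
$$\sum_i\mathbf E|Y_i-v_i|\mathbf 1_{|Y_i-v_i|>L}\le d^{-3}.\tag{24}$$
*Let $\{i:|v_i|\le L\}\subset Z\subset\{i:|v_i|\le3L\}$, and let $\bar Y$ be obtained from $Y$ by the erasure of Section 7. If $d$ is large, then with probability at least $1-d^{-2}$,*
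$$\bar Y\in B_0(s)\quad\text{and}\quad|N(\bar Y)-N(v)|\le CD_s(N).$$

*Proof.* By (24), we have $\|Y-v\|_\infty\le L$ except with probability $d^{-3}$. On this event, $\|\bar Y-v\|_\infty\le3L$.

We use the following consequence of Bernstein's concentration inequality. Suppose that independent variables each range in an interval of length $b$, and that their sum has variance at most $b^2m$, where $m\ge1$. Then the sum is within $b\sqrt m\log^2d$ of its mean, except with probability $d^{-5}$. We discard at most $Cd$ such exceptional events.

*Sparsity.* Let $Q$ be the number of $i\in Z$ with $Y_i\ne0$. We have $\sum_i\mathbf P(Y_i\ne0)\le s$ and $\sum_{i\notin Z}\mathbf P(Y_i=0)\le d^{-3}$. Hence $\mathbf EQ\le s_0+1$, and we may assume that $Q\le2(s_0+1)\log^2d$.

If $\eta=1$, then $\bar Y\in B_0(s)$. Otherwise $s_0>\log^2d$. The number of nonzero $\bar Y_i$ with $i\in Z$ is then a sum of independent indicators with mean at most $s_0-\sqrt{s_0}\log d+1$. By Bernstein's inequality, it exceeds $s_0$ with probability at most $e^{-c\log^2d}$. So we may assume that $\bar Y\in B_0(s)$.

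*Effect of resampling.* Fix $k$, and let $x=v_k^*$. Let $I$ index $k$ largest values $|v_j|$, and let $k'=|\{i:J_i\in I\}|$. Then $\mathbf Ek'=k$, so we may assume that $|k'-k|\le\sqrt k\log^2d$. We have $F_x(Y)=\sum_{j\le k'}(Y_j^*-x)$ and $|Y_k^*-x|\le L$. By monotonicity of $Y^*$,
$$|S_k(Y)-kx-F_x(Y)|\le L|k'-k|.$$

Let $Y_i^\circ$ be the projection of $Y_i$ on $[v_i-L,v_i+L]$. Each $f_x(Y_i^\circ)$ is nonnegative and ranges in an interval of length $2L$. So its variance is at most $4L^2\mathbf P(f_x(Y_i^\circ)>0)$, and these probabilities sum to at most $k+1$. Also, $\mathbf EF_x(Y)=F_x(v)$, and (24) gives $|\mathbf EF_x(Y^\circ)-F_x(v)|\le d^{-3}$. Since $Y=Y^\circ$ on our event, we conclude that
$$|S_k(Y)-S_k(v)|\le CL\sqrt k\log^2d.$$

*Effect of erasure.* Given $Y$, count the erased nonzero coordinates among its $k$ largest in absolute value. This count is binomial with mean at most $\eta\sqrt{kQ}\le2\sqrt k\log^2d$, so we may assume that it is at most $3\sqrt k\log^2d$. Each erased coordinate has absolute value at most $4L$. Hence
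$$0\le S_k(Y)-S_k(\bar Y)\le12L\sqrt k\log^2d.$$

These bounds hold for all $k$. Thus $\bar Y$ and $v$ are close, and Lemma 2(iii) applies. ∎

## 10. Proof of Theorem 5

Let $b^{(s)}$ be the vector $b$ of Lemma 2, truncated to its first $s$ coordinates. That lemma gives
$$\omega_s(N)\ge N(b^{(s)})/24.\tag{25}$$
If $s\le\sqrt d$, then $b^{(s)}=w$, which proves the first assertion. Inequality (25) also proves the second assertion when $s\le100\sqrt d$. Assume now that $s>100\sqrt d$.

$1^\circ$. *Case $k>s/100$.* On $B_0(k)$, the norm $S_k$ coincides with the $\ell_1$-norm. For $k>\sqrt d$, Collier, Comminges and Tsybakov (2020) prove that
$$\mathcal R_{k,d}(1,\ell_1)\asymp k^2/\log(1+k^2/d).$$
By Theorem 2, $\omega_s(S_k)\ge\omega_k(\ell_1)\ge ckw_k$.

$2^\circ$. *Case $k\le s/100$.* Apply Lemma 4 with
$$K=\lceil\log(es/\sqrt d)\rceil,\qquad m=\min(K,\lfloor\log_7(s/k)\rfloor).$$
The measures $k(\delta_u+\beta^-)$ and $k\beta^+$ have equal moments up to order $K$, and their common mass is at most $s$. Map them by $t\mapsto-\sqrt K(1+t)$, and add an atom at zero to bring each mass to $s$. Then apply the rounding $[\,\cdot\,]$ and append $d-s$ zeros. This produces $\theta,\theta'\in B_0(s)$.

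Rounding preserves an atom of integer mass $k$, and it moves mass to the right, which here is towards zero. Therefore
$$S_k(\theta)\ge k\sqrt K(1+u),\qquad S_k(\theta')\le k\sqrt K+F_{\sqrt K}(\theta')\le k\sqrt K(1+u/8).$$
By (4), the $r$th moments of $\mu_\theta$ and $\mu_{\theta'}$ differ by at most $(2s\mathbf 1_{r>K}+2)(2\sqrt K)^r$. Lemma 1, with $\nu_0=\mu_\theta$ and $b=2\sqrt K$, and the bounds (10) give
$$\mathsf W_{100}(\theta,\theta')\le Cd^{-1/2}\big(se^{-K}+e^{K/2}\big)\le C.$$
By (7), $\omega_s(S_k)\ge ckm/\sqrt K$.

If $k>\sqrt d$, then $m\asymp\log(es/k)$, and this is the required bound. If $k\le\sqrt d$, then $m\asymp K$ and $w_k\le\sqrt K+b_k$. The required bound then follows by combining this estimate with (25). ∎

## References

- Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39, 1012–1041.
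- Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45, 923–958.
- Collier, O., Comminges, L. and Tsybakov, A. B. (2020). On estimation of nonsmooth functionals of sparse normal means. *Bernoulli* 26, 1989–2020.
- Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. *Ann. Statist.* 19, 633–667.
- Han, Y. (2021). On the high accuracy limitation of adaptive property estimation. *AISTATS*; arXiv:2008.11964.
- Han, Y., Jiao, J. and Weissman, T. (2018). Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. *COLT*; arXiv:1802.08405.
- Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. *Ann. Statist.* 11, 286–295.
- Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 221–253.
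- Nemirovski, A. (2000). *Topics in Non-parametric Statistics.* Lecture Notes in Mathematics 1738. Springer.
- Nietert, S., Goldfeld, Z. and Kato, K. (2021). Smooth $p$-Wasserstein distance: structure, empirical approximation, and statistical applications. *ICML*; arXiv:2101.04039.
- Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24; arXiv:1104.4631.
- Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.
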